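# Lane selection and the lifetime of the mixed state in a two species two-lane system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice gas of Muhuri and Pagonabarraga, in which two oppositely directed species move on a two-lane ring of $N$ sites and change lanes only in head-on encounters. Its segregation has so far been described by mean field theory and simulation. We derive it from the microscopic dynamics when the switching rates $\pi_{jk},\mu_{jk}$ are of small order $\varepsilon$. We need $\varepsilon\lesssim N^{-4}$ for arbitrary hopping rate $\alpha$ and passing rate $\beta$, and only $\varepsilon\lesssim1/\log N$ when $\beta=2\alpha$. The polarization is selected by the sign of $\pi_{21}\mu_{12}-\pi_{12}\mu_{21}$, which corrects the sum rule proposed originally. If this quantity is nonzero, segregation is complete after $O(N)$ switches, and the opposite polarization is exponentially unlikely. If it vanishes, as for symmetric exchange, we bound the lifetime of the mixed state. For slow enough switching this lifetime is polynomial, and we find the probability of each polarization. For $\beta=2\alpha$ we also prove the selection rule at fixed small $\varepsilon$ in the thermodynamic limit, up to times $e^{c/\varepsilon}$. Complete absorption at fixed $\varepsilon$ remains open.

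## I. Introduction

Exclusion processes are a standard description of transport along biological filaments, and several single-lane models have exactly known steady states [1,2]. Cargo in a cell, however, travels in both directions on parallel tracks. Models with several lanes show localized shocks and large jams [3–5], and are mostly studied by mean field (MF) theory and simulation. Rigorous descriptions of steady states and hydrodynamics are available for a single species [6].

Muhuri and Pagonabarraga [7] proposed a two-lane model in which a particle can change lanes only when it faces a particle of the other species. From MF theory and simulation they drew two conclusions.

1. For asymmetric exchange the species segregate, with $(+)$ on lane 1 if $\pi_{21}+\mu_{12}>\pi_{12}+\mu_{21}$.
2. For symmetric exchange the mixed state has a lifetime exponential in the system size.

Muhuri [8] later found numerically that, at small passing rates, a jam can prevent segregation even for asymmetric exchange. Ghosh, Pagonabarraga and Muhuri [9] studied open filaments with switching rates of order $1/N$, again by MF theory and simulation. We know of no rigorous result on the selected polarization or on the absorption time.

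In this paper we determine the first and bound the second for weakly coupled lanes, without factorizing any correlation function. The sum rule has to be replaced by the product rule $\pi_{21}\mu_{12}>\pi_{12}\mu_{21}$. The surface where the two products are equal was noticed in [7] as an exception to the MF steady state conditions. We show that this whole surface is the phase boundary, with symmetric exchange as a special case.

We use the entropy methods of Guo, Papanicolaou and Varadhan [10] and of Yau [11], the entropy of Markov flows [12], and the matrix product weights of a single lane [1,2,13]. Decomposing a non-reversible dynamics into cycles is also a known device [14]. The new step is to bound the correlations between the lanes by the number of switches, rather than by the volume. Such a bound remains useful all the way to absorption.

Section II defines the model. Section III gives an exact equation for the polarization and then treats asymmetric and symmetric exchange. Section IV summarizes the results and their limits. The supporting estimates are proved in the appendices.

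## II. The two lane model

Each lane is a ring of $N\ge3$ sites, and each site holds $+$, $-$ or a vacancy $0$. The moves within a lane are

$$
+0\xrightarrow{\alpha}0+,\qquad 0-\xrightarrow{\alpha}-0,\qquad +-\xrightarrow{\beta}-+,
$$

with $\alpha,\beta>0$. A pair $+-$ on sites $(i,i+1)$ of lane $j$ is called a *contact*. Let $k$ be the other lane. The $(+)$ of a contact switches to site $i$ of lane $k$ at rate $\pi_{jk}$. The $(-)$ switches to site $i+1$ of lane $k$ at rate $\mu_{jk}$. In both cases the target site must be vacant.

We write $\eta=(\eta^1,\eta^2)$ for a configuration, $r(\eta,\eta')$ for the rates and $L$ for the generator. Lane $j$ contains $P_j$ particles $(+)$, $M_j$ particles $(-)$ and $V_j$ vacancies. The conserved totals satisfy $P,M\ge1$ and $P+M<2N$.

We put $\pi_{jk}=\varepsilon\hat\pi_{jk}$ and $\mu_{jk}=\varepsilon\hat\mu_{jk}$, where $0<\varepsilon\le1$ and the four hatted rates lie in a fixed interval $[1/K_0,K_0]$. The asymmetry and the coupling are measured by

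$$
\delta=\sqrt{\hat\pi_{21}\hat\mu_{12}}-\sqrt{\hat\pi_{12}\hat\mu_{21}},\qquad
\kappa=\begin{cases}\varepsilon\log N,&\beta=2\alpha,\\ \varepsilon N^4,&\beta\ne2\alpha.\end{cases}
\tag{1}
$$

Exchanging the lanes reverses the sign of $\delta$, so we take $\delta\ge0$. Unless stated otherwise, the positive constants $c,C$ depend only on $\alpha,\beta,K_0$ and may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$.

## III. Exact evolution equation and steady states

A *sector* is the set of configurations with given $(P_1,M_1)$. The moves within the lanes are irreducible on each sector (Appendix A). A sector is therefore absorbing exactly when $P_1M_1V_2=P_2M_2V_1=0$.

If both lanes have vacancies, this condition says that each lane carries one species. If one lane is full, it says that this lane carries one species. Hence there are two absorbing sectors,

$$
A:\quad P_1=\min(P,N),\quad M_1=\max(M-N,0),
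$$

and its mirror image $B$. These are the segregated states of [7]. We measure the polarization by

$$
\Phi=aP_1-bM_1,\qquad a=\sqrt{\hat\mu_{12}\hat\mu_{21}},\qquad b=\sqrt{\hat\pi_{12}\hat\pi_{21}}.
$$

Its maximum $\Phi_A$ is attained only on $A$, and its minimum $\Phi_B$ only on $B$. Every transient sector allows a switch that raises $\Phi$ and one that lowers it. So both $A$ and $B$ can be reached, and the absorption time $\tau$ has finite mean. We start from a transient configuration $\eta_0$, write $\Phi_0=\Phi(\eta_0)$, and let $S$ be the total number of switches.

Let $u_j$ count the contacts on lane $j$ whose $(+)$ has a vacancy beside it in the other lane. Let $w_j$ count those whose $(-)$ has one. Then

$$
\begin{aligned}
\varepsilon^{-1}L\Phi&=a(\hat\pi_{21}u_2-\hat\pi_{12}u_1)+b(\hat\mu_{12}w_1-\hat\mu_{21}w_2)\\
&=\delta\Big(\sqrt{\hat\pi_{12}\hat\mu_{12}}\,u_1+\sqrt{\hat\pi_{21}\hat\mu_{21}}\,u_2\Big)
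+b\hat\mu_{12}(w_1-u_1)-b\hat\mu_{21}(w_2-u_2).
\end{aligned}
\tag{2}
$$

In homogeneous MF theory $u_j=w_j$, and the last two terms vanish. Our task is to control them in the true dynamics.

We do this for two chains at once. One is the model itself, with rates $\tilde r=r$. The other is the model conditioned to end in $B$. Its rates are $\tilde r(\eta,\eta')=r(\eta,\eta')\psi(\eta')/\psi(\eta)$, where $\psi(\eta)$ is the probability of ending in $B$ from $\eta$.

For either chain, let $G(\eta)$ be the mean time spent at $\eta$ before absorption. Write $\langle F\rangle=\sum_\eta G(\eta)F(\eta)$, and $\langle F\rangle_s$ for the same sum over one sector $s$. Define

$$
T=\langle1\rangle,\qquad U=\varepsilon\sum_j\langle u_j+w_j\rangle,\qquad
R=\varepsilon\sum_{j,s}\big|\langle u_j-w_j\rangle_s\big|.
$$

For the model itself, $T=\mathbb E\tau$ and $U\asymp\mathbb ES$. Equation (2) gives

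$$
\langle L\Phi\rangle\ge c\delta U-CR.
\tag{3}
$$

Each transition $\eta\to\eta'$ has an actual flux $q=G(\eta)\tilde r(\eta,\eta')$, a nominal flux $\bar q=G(\eta)r(\eta,\eta')$, and a cost $h=q\log(q/\bar q)-q+\bar q\ge0$. Maximizing over $y$ shows that

$$
qy\le h+\bar q\,(e^y-1)\qquad\text{for all real }y.
\tag{4}
$$

Let $H=\sum h$ be the total cost. It is zero for the model itself. For the conditioned chain $H=-\log\mathbb P(B)$, because $\sum q\log(q/\bar q)$ telescopes to $-\log\psi(\eta_0)$ and $\sum(q-\bar q)=\langle L\psi/\psi\rangle=0$.

**Proposition 1.** *If $\kappa\le1$, both chains satisfy*

$$
R\le C\sqrt{\kappa\,U(U+H+N)},\qquad T\le\frac{CN^6}{\varepsilon}\,(U+H+N).
\tag{5}
$$

The proof is in Appendix B.

### A. Asymmetric exchange between lanes

**Theorem 1.** *There is $c_0>0$ such that, if $\delta>0$ and $\kappa\le c_0\delta^2$, then for all $P,M$ and every initial configuration*

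$$
\mathbb ES\le\frac{CN}{\delta},\qquad \mathbb E\tau\le\frac{CN^7}{\varepsilon\delta},\qquad
\mathbb P(B)\le\exp\big[-c\delta(\Phi_0-\Phi_B)+C\kappa N\big].
$$

In particular, fix $\delta>0$ and suppose that $\Phi_0-\Phi_B$ is of order $N$, as it is for a random initial state at positive densities. Once $\kappa$ is below a constant, the system ends in $A$ except with probability exponentially small in $N$.

*Proof.* By (5), $R\le C\sqrt\kappa\,U+C\sqrt{\kappa U(H+N)}$. For small $c_0$, inequality (3) and the arithmetic–geometric mean inequality give

$$
\langle L\Phi\rangle\ge c\delta U-\frac{C\kappa}{\delta}(H+N).
\tag{6}
$$

For the model itself, $H=0$ and Dynkin's formula gives $\langle L\Phi\rangle=\mathbb E\Phi(\eta_\tau)-\Phi_0\le CN$. Hence $U\le CN/\delta$. This is the first bound, and (5) gives the second.

For the conditioned chain, $\sum q\,\Delta\Phi=\Phi_B-\Phi_0$, where $\Delta\Phi$ is the jump of $\Phi$ in a transition. Sum (4) over the switches, with $y=-\theta\Delta\Phi$ and $0<\theta\le1$. This gives

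$$
\theta(\Phi_0-\Phi_B)\le H-\theta\langle L\Phi\rangle+C\theta^2U.
$$

Insert (6) and take $\theta$ to be a small constant times $\delta$. The terms in $U$ then have a nonpositive sum, so

$$
c\delta(\Phi_0-\Phi_B)\le H+C\kappa(H+N).
$$

Since $H=-\log\mathbb P(B)$, the third bound follows. ∎

The product rule and the sum rule disagree on an open set of rates. For example, take

$$
(\hat\pi_{12},\hat\pi_{21},\hat\mu_{12},\hat\mu_{21})=(10,4,4,1).
$$

The sum rule predicts $B$, because $8<11$. The system ends in $A$, because $16>10$. The asymmetric simulations shown in [7,8] all have $\pi_{12}=\mu_{21}$ and $\pi_{21}=\mu_{12}$, where the two rules coincide.

For $\beta=2\alpha$, Theorem 1 covers switching rates of order $1/N$, the scaling used in [9], and much larger ones. In this case the product rule also holds for rates that do not depend on $N$ at all, in the following sense.

**Theorem 2.** *Let $\beta=2\alpha$ and $\delta>0$. Start from the product measure with densities $p,n>0$ of $(+)$ and $(-)$ on both lanes, where $p+n<1$. For every $\lambda>0$ there are $t_0$ and $\varepsilon_0>0$ such that, for each fixed $\varepsilon<\varepsilon_0$,*

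$$
\limsup_{N\to\infty}\ \sup_{t_0/\varepsilon\,\le\,t\,\le\,\exp(c\delta^2/\varepsilon)}\frac{\mathbb E[\Phi_A-\Phi(\eta_t)]}{N}\le\lambda .
$$

When $P,M\le N$, the deficit $\Phi_A-\Phi=aP_2+bM_1$ is a weighted count of the particles on the wrong lane. The proof is in Appendix C.

### B. Symmetric exchange between lanes

We now take $\delta=0$, which includes $\pi_{12}=\pi_{21}$, $\mu_{12}=\mu_{21}$. The constants in parts (b) and (c) below may also depend on a fixed $\lambda>0$.

**Theorem 3.** *Let $\delta=0$.*

*(a) If $\kappa$ is below a small constant, then for every initial configuration*

$$
\mathbb E\tau\le\frac{CN^8}{\varepsilon}\,e^{CN\sqrt\kappa}.
$$

*(b) Suppose that $\Phi_0$ is at distance at least $\lambda N$ from both $\Phi_A$ and $\Phi_B$, and that $N^2\kappa$ is below a small constant. Then*

$$
\mathbb P(A)=\frac{\Phi_0-\Phi_B}{\Phi_A-\Phi_B}+O(N\sqrt\kappa),\qquad \mathbb ES\asymp N^2,\qquad \mathbb E\tau\ge\frac{cN}{\varepsilon}.
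$$

*(c) If in addition $\beta=2\alpha$, $\lambda N\le P,M\le(1-\lambda)N$ and $\kappa\le N^{-3}$, then $\mathbb E\tau\asymp N/\varepsilon$.*

Thus, in units of $1/\varepsilon$, the lifetime of the mixed state is subexponential whenever $\kappa\to0$. It is polynomial when $\kappa=O(N^{-2})$. For symmetric rates $\pi,\mu$ and $P,M\le N$, the leading term in (b) is

$$
\mathbb P(A)\simeq\frac{\mu P_1(0)+\pi M_2(0)}{\mu P+\pi M}.
$$

*Proof of (a).* Multiply $\pi_{21}$ by $1+\theta$, where $\theta=C_1\sqrt\kappa+1/N\le1$. The modified model has asymmetry at least $c\theta$. For large $C_1$, Theorem 1 applies to it, with $K_0$ replaced by $2K_0$.

The modified model therefore has $U\le CN/\theta$. By Markov's inequality, it is absorbed before $t_*=CN^8/\varepsilon$ with probability at least $1/2$. By Girsanov's formula, the relative entropy of its path law with respect to the original one is at most $C\theta^2U\le C\theta N$.

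For any event $E$ and laws $\mathbb Q,\mathbb P$ one has $\mathbb Q(E)\log[1/\mathbb P(E)]\le\mathrm{Ent}(\mathbb Q|\mathbb P)+\log2$. Hence the original model satisfies

$$
\mathbb P(\tau\le t_*)\ge\tfrac14e^{-C\theta N}
$$

from every starting configuration. The Markov property gives $\mathbb E\tau\le4t_*e^{C\theta N}$.

*Proof of (b).* Since $\delta=0$, Eq. (2) implies

$$
|\langle F\,L\Phi\rangle|\le CR\max|F|
\tag{7}
$$

for every function $F$ that is constant on sectors. Apply Dynkin's formula to $\Psi=(\Phi-\Phi_B)(\Phi_A-\Phi)$, which vanishes at absorption. With (7) and (5),

$$
\Big|\sum q\,(\Delta\Phi)^2-\Psi(\eta_0)\Big|\le CNR\le CN\sqrt\kappa\,(U+N).
$$

The sum on the left is of order $U$, and $\Psi(\eta_0)\asymp N^2$. For small $N\sqrt\kappa$ we obtain $U\asymp N^2$, and then $R\le CN^2\sqrt\kappa$.

Now (7) gives $|\mathbb E\Phi(\eta_\tau)-\Phi_0|\le CN^2\sqrt\kappa$, which is the formula for $\mathbb P(A)$. The lower bound on $\mathbb E\tau$ follows from $U\le C\varepsilon NT$.

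*Proof of (c).* Put $x=\Phi-\Phi_B=aP_1+bM_2$ and $y=\Phi_A-\Phi=aP_2+bM_1$. Let $d=\min(x,y)$ and $u=u_1+u_2$. Each contact contains a particle counted in $x$ and one counted in $y$, so $u\le Cd$.

The uniform average of $u$ over a sector is

$$
\bar u=\frac{P_1M_1V_2+P_2M_2V_1}{N(N-1)}\ge cd.
$$

The inequality holds near $A$ because $P_1,M_2,V_1,V_2\ge cN$ there, and likewise near $B$. Elsewhere $\bar u\ge cN$ by compactness of the range of densities.

The process that exchanges neighbouring sites of a ring has the spectral gap of a single random walk [15], which is at least $c/N^2$. So if $\bar g$ is the uniform average of $\sqrt G$ on $s$, then

$$
\sum_{\eta\in s}\big(\sqrt{G(\eta)}-\bar g\big)^2\le CN^2\mathcal D_s,
$$

where $\mathcal D_s$ is the Dirichlet form of Appendix B. It follows that $\bar u\,|s|\,\bar g^2\le2\langle u\rangle_s+CdN^2\mathcal D_s$, and hence

$$
\langle1\rangle_s\le C\langle u/d\rangle_s+CN^2\mathcal D_s.
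\tag{8}
$$

Next consider

$$
F(\Phi)=-x\log\frac{x}{x+y}-y\log\frac{y}{x+y}.
$$

It lies in $[0,CN]$ and vanishes at absorption. On transient sectors $d\ge c$ and $|F'|\le C\log N$. Since $F''\le-1/d$, a switch changes $F$ by at most $F'\Delta\Phi-c/d$. Dynkin's formula and (7) give

$$
\varepsilon\langle u/d\rangle\le CN+CR\log N\le CN.
$$

Finally, (B3) gives $\sum_s\mathcal D_s\le CN^2\log N$. Summing (8) yields $T\le CN/\varepsilon+CN^4\log N\le CN/\varepsilon$. ∎

## IV. Summary and Conclusions

For weakly coupled lanes, correlated switching segregates the two species, and the sign of $\pi_{21}\mu_{12}-\pi_{12}\mu_{21}$ decides which lane each species takes. This holds for all hopping rates, passing rates and particle numbers. Away from the boundary $\delta=0$, a number of switches at most proportional to $N$ suffices. On the boundary, slow switching produces an unbiased wandering of the polarization, which ends after order $N^2$ switches.

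Our results on complete absorption require $\varepsilon$ to decrease with $N$, although only logarithmically when $\beta=2\alpha$. At fixed rates we prove only the macroscopic statement of Theorem 2. In particular, we neither prove nor exclude the exponential lifetime that [7] proposes for fixed symmetric rates. Theorem 3 shows that it cannot extend to weak coupling.

The jammed phase reported in [8] suggests that some restriction on the rates is necessary. By Theorem 1, such a jam has at most a polynomial lifetime once $\kappa\le c_0\delta^2$, whatever the passing rate. We do not expect our powers of $N$ to be optimal, apart from those in the two-sided estimates. It would be useful to know whether the logarithmic condition suffices for every $\beta$.

## Appendix A: Stationary flow in a single lane

We recall the weights $\omega$ of [13], defined on words in $+$ and $-$. They satisfy $\omega(\emptyset)=1$ and

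$$
\beta\,\omega(X{+-}Y)=\omega(X{+}Y)+\omega(X{-}Y),\qquad \alpha\,\omega(X{+})=\alpha\,\omega({-}X)=\omega(X).
$$

By induction, the weight of a word of length $k$ lies between $\alpha^{-k}$ and $(2/\beta)^k$.

For a cyclic word $\zeta$ with a vacancy, let $W(\zeta)$ be the product of $\omega$ over its maximal strings of particles, as in [1,2]. For a cyclic word of length $k$ without vacancies, put $W=(2/\beta)^k$. Then $W$ is translation invariant, $|\log W|\le CN$, and

$$
\begin{gathered}
\alpha W(\cdots{+}0\cdots)=\alpha W(\cdots0{-}\cdots)=W(\cdots0\cdots),\\
\beta W(\cdots{+-}\cdots)=W(\cdots{+}\cdots)+W(\cdots{-}\cdots).
\end{gathered}
\tag{A1}
$$

For $\beta=2\alpha$, $W$ depends only on the number of particles, and equals $\alpha^{-1}$ to that power. This is the known case with product steady states [16].

Fix the particle numbers in the lane. A *marked configuration* is a pair $z=(\zeta,i)$ in which site $i$ holds a particle. Let $m(z)$ be the weight $W$ of the word obtained by deleting that site.

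Let $\Theta$ exchange the marked particle with its neighbour in its own direction of motion, with the mark following the particle. This map is a bijection and preserves $m$. It either leaves $\zeta$ unchanged or performs an allowed move.

Relations (A1) say that the flux $W(\zeta)r(\zeta,\zeta')$ of a move is the sum of $m$ over the one or two marks that perform it. We regard functions of $\zeta$ as functions of $z$. For any $F$ that vanishes on the diagonal,

$$
\sum_{\zeta,\zeta'}W(\zeta)r(\zeta,\zeta')F(\zeta,\zeta')=\sum_zm(z)F(z,\Theta z).
$$

Taking $F=g(\zeta')-g(\zeta)$ shows that $W$ is stationary. Since $W>0$, every communicating class is closed. Any exchange of unequal neighbours is a move in one of its two directions, so the lane dynamics is irreducible.

Taking $F=[g(\zeta')-g(\zeta)]^2$ expresses the Dirichlet form as

$$
\mathcal E(g):=\sum_{\zeta,\zeta'}W(\zeta)r(\zeta,\zeta')[g(\zeta')-g(\zeta)]^2=\sum_zm(z)[g(\Theta z)-g(z)]^2.
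\tag{A2}
$$

If $\zeta$ is not a constant word, then

$$
cW(\zeta)\le\sum_im(\zeta,i)\le CNW(\zeta).
\tag{A3}
$$

The lower bound holds because some move is allowed. For the upper bound, all marks in a run of equal particles have the same weight. The leading particle of the run can move, so this weight is at most $\max(\alpha,\beta)W(\zeta)$.

Write $\|g\|^2=\sum Wg^2$. Let $\sigma$ be the shift $(\sigma\zeta)_i=\zeta_{i+1}$, and let $\chi$ indicate the presence of a contact.

**Lemma A.** *For every $g$,*

$$
\|g\circ\sigma-g\|^2\le CN^2\mathcal E(g).
\tag{A4}
$$

*If the lane contains both species, then also*

$$
\|g\|^2\le CN^2\big(\|\chi g\|^2+\mathcal E(g)\big).
\tag{A5}
$$

*Proof.* In $N-1$ steps of $\Theta$ the marked particle passes every other site. The result is $\sigma\zeta$ for a marked $(+)$, and $\sigma^{-1}\zeta$ for a marked $(-)$. By (A2) and the triangle inequality,

$$
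\sum_zm(z)[g(\Theta^{N-1}z)-g(z)]^2\le N^2\mathcal E(g).
$$

Since $m$ is translation invariant, we may replace $\sigma^{-1}$ by $\sigma$ in the sum over $(-)$ marks. The lower bound in (A3) then gives (A4). Constant words contribute nothing.

If both species are present, some $\Theta^kz$ with $0\le k<N$ has a contact. Therefore

$$
g(z)^2\le2\sum_{k<N}(\chi g^2)(\Theta^kz)+2N\sum_{k<N}\big[g(\Theta^{k+1}z)-g(\Theta^kz)\big]^2.
\tag{A6}
$$

Multiply by $m(z)$, sum over $z$, and use (A2) and (A3). This gives (A5). ∎

## Appendix B: Entropy production by lane switching

We prove Proposition 1. Put $\nu(\eta)=W(\eta^1)W(\eta^2)$, $f=G/\nu$ and $g=\sqrt f$. Define

$$
\mathcal D_s=\sum_{\eta\in s}\ \sum_{\eta'\in s}\nu(\eta)r(\eta,\eta')\,[g(\eta')-g(\eta)]^2,\qquad \mathcal D=\sum_s\mathcal D_s.
$$

Only moves within a lane enter this sum. Set $(\gamma,\Lambda)=(1,\log N)$ if $\beta=2\alpha$, and $(\gamma,\Lambda)=(N^3,N)$ otherwise. Thus $\kappa=\varepsilon\gamma\Lambda$.

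**Step 1: correlations.** For any nonnegative measure $G$, we claim that

$$
\Big(\sqrt{\langle u_j\rangle_s}-\sqrt{\langle w_j\rangle_s}\Big)^2\le C\gamma\mathcal D_s,
\qquad\text{and hence}\qquad R\le C\sqrt{\varepsilon\gamma\,U\mathcal D}.
\tag{B1}
$$

The second inequality follows from the first by Cauchy–Schwarz. It suffices to treat $j=1$.

If $\beta=2\alpha$, then $\nu$ is constant. Let $\eta^{(i)}$ be $\eta$ with sites $i,i+1$ of lane 2 exchanged. Consider the pairs $(\eta,i)$ with a contact at $(i,i+1)$ on lane 1 and a vacancy at site $i$ of lane 2. Summing over these pairs,

$$
\langle u_1\rangle_s=\sum G(\eta),\qquad \langle w_1\rangle_s=\sum G(\eta^{(i)}).
$$

By the triangle inequality, the left side of the claim is at most $\sum\big[\sqrt{G(\eta)}-\sqrt{G(\eta^{(i)})}\big]^2$. Each nonzero term belongs to a distinct move of rate $\alpha$, taken in one direction or the other. So this sum is at most $\mathcal D_s/\alpha$.

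For general $\beta$, let $\sigma$ act on lane 2 only. Then $w_1=u_1\circ\sigma$, and $\nu$ is invariant under $\sigma$. The left side of the claim is therefore at most $\sum\nu\,u_1(g-g\circ\sigma^{-1})^2$. Use $u_1\le N$ and apply (A4) for each fixed $\eta^1$.

**Step 2: time.** We claim that

$$
T\le C\big(N^3U/\varepsilon+N^6\mathcal D\big).
\tag{B2}
$$

In a transient sector one lane, say lane 1, has both species while the other has a vacancy. Applying (A5) to lane 1 gives

$$
\langle1\rangle_s\le CN^2\big(\langle\chi(\eta^1)\rangle_s+\mathcal D_s\big).
$$

If $\chi(\eta^1)=1$, some shift $\sigma^k$ of lane 2 with $k<N$ makes $u_1\ge1$. Thus (A6) holds at $\eta$, with $\Theta$ replaced by $\sigma$ and $\chi$ by $u_1$. Summing against $\nu$ and using (A4), we get

$$
\langle\chi(\eta^1)\rangle_s\le2N\langle u_1\rangle_s+CN^4\mathcal D_s.
$$

These two bounds prove (B2).

**Step 3: dissipation.** We claim that

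$$
\mathcal D\le C\Lambda\,(U+H+N).
\tag{B3}
$$

The total flux into the absorbing sectors is one. Redirect these exit transitions to $\eta_0$. Inflow then equals outflow at each transient configuration, so

$$
\sum q\log\frac{f(\eta')}{f(\eta)}=0.
\tag{B4}
$$

The sum runs over transitions with $q>0$. All its terms are finite, since $G>0$ throughout every visited transient sector.

For a move within a lane, use (4) with $y=\log[g(\eta')/g(\eta)]$. Stationarity of $\nu$ gives

$$
2\sum\bar q\Big[\frac{g(\eta')}{g(\eta)}-1\Big]=-\mathcal D.
$$

These moves therefore contribute at most $2\sum h-\mathcal D$ to (B4), where $h$ is summed over the same moves.

For a switch, take $K\ge1$ and use (4) with $y=\log[G(\eta')/(KG(\eta))]$. This gives

$$
q\log\frac{G(\eta')}{G(\eta)}\le q\log K+h+\frac{r\,G(\eta')}{K}.
\tag{B5}
$$

At most $N$ switches lead into a given configuration. The last term thus sums to at most $C\varepsilon NT/K$ over the switches that are not exits.

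There are at most $N9^N$ exits. For these we replace $K$ by $9^NK$. Their last terms then obey the same bound, and their first terms increase by $N\log9$ in total.

Passing from $G$ to $f$ adds $q\log[\nu(\eta)/\nu(\eta')]$. This is zero for $\beta=2\alpha$, and at most $CNq$ otherwise. Writing $\bar S$ for the total flux $q$ through switches, we obtain from (B4)

$$
\mathcal D\le2H+(\log K+C\Lambda)\bar S+N\log9+\frac{C\varepsilon NT}{K}.
$$

Inequality (4) with $y=1$ gives $\bar S\le H+CU$. Choose $K$ to be a large constant times $N^7$. By (B2), the last term is then at most $U+\mathcal D/2$. This proves (B3).

Inserting (B3) into (B1) gives the first bound in (5). Inserting it into (B2), and using $\Lambda\le1/\varepsilon$ when $\kappa\le1$, gives the second. ∎

## Appendix C: Fixed switching rates

We prove Theorem 2, so $\beta=2\alpha$ throughout. Let $Q_t$ be the law at time $t$. The Dirichlet form $\mathcal D(t)$ is defined as in Appendix B, with $G=Q_t$.

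**Persistence of the polarization.** The entropy of $Q_t$ relative to the uniform measure lies in $[0,N\log9]$. Its time derivative is

$$
\sum Q_t(\eta)r(\eta,\eta')\log\frac{Q_t(\eta')}{Q_t(\eta)}.
$$

Moves within a lane contribute at most $-\mathcal D(t)$. Switches are bounded by (B5) with $h=0$. Over any interval of length $t$ we thus have

$$
\int\mathcal D\le N\log9+CU\log K+C\varepsilon Nt/K,
$$

where $U$ now refers to that interval.

Apply (B1) at each time, and then Cauchy–Schwarz in time. Choose $\log K=c\delta^2/\varepsilon$ with $c$ small. As in the derivation of (6), inequality (3) gives

$$
\mathbb E\Phi(\eta_{t_1+t})-\mathbb E\Phi(\eta_{t_1})\ge-\frac{C\varepsilon N}{\delta}\Big(1+\varepsilon t\,e^{-c\delta^2/\varepsilon}\Big).
$$

The mean polarization per site therefore drops by at most $C\varepsilon/\delta$ during a time $e^{c\delta^2/\varepsilon}$. It remains to show that it comes close to its maximum at a time $t_0/\varepsilon$.

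**The MF equations.** Let $\varrho=(p_1,n_1,p_2,n_2)$ and $v_j=1-p_j-n_j$. Put $I_1=p_1n_1v_2$ and $I_2=p_2n_2v_1$. The homogeneous MF equations of [7] are

$$
\dot p_1=-\dot p_2=\hat\pi_{21}I_2-\hat\pi_{12}I_1,\qquad
\dot n_1=-\dot n_2=\hat\mu_{21}I_2-\hat\mu_{12}I_1.
\tag{C1}
$$

We start them from $(p,n,p,n)$. Each of the six densities decays at most exponentially, so they stay bounded away from zero on bounded time intervals.

By the algebra of (2), $ap_1-bn_1$ increases strictly unless $I_1=I_2=0$, which happens only at $A$ and $B$. Since $B$ is its minimum, the solution converges to $A$. Choose $t_0$ such that $ap_1-bn_1$ is then within $\lambda/2$ of its maximum.

**Approach to the MF solution.** We use Yau's method [11]. Constants may now depend on $t_0,p,n$. Let $\nu_t$ be the product measure with densities $\varrho(\varepsilon t)$. It is constant on sectors, so it is stationary for the moves within the lanes.

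Put $\mathcal H(t)=\mathrm{Ent}(Q_t|\nu_t)$, so that $\mathcal H(0)=0$. Using $\log x\le x-1$ for the switches, we find

$$
\frac{d\mathcal H}{dt}\le-\mathcal D(t)+\varepsilon\sum_i\mathbb EF_i,\qquad
\varepsilon\sum_iF_i=\frac{\nu_tL-\partial_t\nu_t}{\nu_t}.
$$

The $F_i$ are translates of one function of two adjacent sites on both lanes. They are uniformly bounded for $t\le t_0/\varepsilon$.

Let $\phi(\varrho')$ be the mean of $F_i$ under the product measure with densities $\varrho'$. Under $\nu_t$, the sum $\sum_iF_i$ is orthogonal to constants. By (C1) it is also orthogonal to $P_1,M_1,P_2,M_2$. So the polynomial $\phi$ and its gradient vanish at $\varrho(\varepsilon t)$, and

$$
|\phi(\varrho')|\le C|\varrho'-\varrho(\varepsilon t)|^2.
$$

Cut the ring into blocks $J$ of length $\ell$. The terms $F_i$ not contained in a block contribute at most $C(N/\ell+\ell)$. Let $F_J$ be the sum of the terms inside $J$, and let $\varrho_J$ be the empirical densities there.

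Conditional on $\varrho_J$ and on the configuration outside $J$, the measure $\nu_t$ is uniform. Comparing sampling with and without replacement, the conditional mean of $F_J$ is

$$
\bar F_J=(\ell-1)\phi(\varrho_J)+O(1).
$$

Exchanges inside $J$ connect all configurations with given $\varrho_J$. They therefore satisfy a Poincaré inequality whose constant does not depend on $N$ or $\varepsilon$. Let $\mathcal D_J$ be the part of $\mathcal D(t)$ coming from these exchanges. By Cauchy–Schwarz,

$$
\varepsilon\,|\mathbb E(F_J-\bar F_J)|\le\varepsilon C_\ell\sqrt{\mathcal D_J}\le\mathcal D_J+C_\ell^2\varepsilon^2.
$$

Under $\nu_t$ the blocks are independent. By Hoeffding's inequality, $\exp[c\ell|\varrho_J-\varrho(\varepsilon t)|^2]$ has mean at most $2$ for small $c$. The entropy inequality then gives

$$
\sum_J\ell\,\mathbb E|\varrho_J-\varrho(\varepsilon t)|^2\le C(\mathcal H+N/\ell).
\tag{C2}
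$$

Since $\sum_J\mathcal D_J\le\mathcal D(t)$, these bounds combine to

$$
\frac{d\mathcal H}{dt}\le C\varepsilon\Big(\mathcal H+\frac N\ell+\ell+C_\ell^2\varepsilon N\Big).
$$

Apply Gronwall's inequality, and let $N\to\infty$, $\varepsilon\to0$ and $\ell\to\infty$ in this order. We obtain

$$
\lim_{\varepsilon\to0}\limsup_{N\to\infty}\frac{\mathcal H(t_0/\varepsilon)}{N}=0.
$$

By (C2), with the whole ring as a single block, the lane densities at time $t_0/\varepsilon$ converge to $\varrho(t_0)$ in the same limit. Together with the persistence bound, this proves Theorem 2. ∎
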